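# Driven Bose–Einstein condensate in an anisotropic trap: From resonance to unbounded destabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analytically study the long-time dynamics of a pancake-shaped Bose–Einstein condensate (BEC) whose repulsive interaction $g(t)$ is modulated periodically. We treat the full two-dimensional Gross–Pitaevskii equation without dissipation, in a harmonic trap with any rational frequency ratio. Simulations have shown that resonant driving destabilizes such a condensate and raises its energy over a finite time. We prove that the energy can rise forever. For every nonconstant $g$ that repeats with the breathing period of the trap, there are solutions with energy $E(t)=ct+O(t^{1/4})$. The rate $c$ is given exactly by the ground-state energy in an *isotropic* trap, whatever the actual anisotropy. The condensate refocuses once per period to a width of order $t^{-1/2}$. No condition on the size of the interaction or of the modulation is needed.

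## I. Introduction

Parametric driving is a basic route from equilibrium to pattern formation and turbulence. The Mathieu equation describes the onset of the instability, but it does not determine how much energy a nonlinear system finally absorbs. For a BEC, this is a question about the Gross–Pitaevskii (GP) equation

$$i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\nabla^2\psi+V\psi+g(t)|\psi|^2\psi. \tag{1}$$

Modulation of $g$ was predicted to excite Faraday waves [1], and these waves have been observed in elongated condensates [2].

The subsequent dynamics has mainly been studied numerically. Okazaki *et al.* [3] simulated a two-dimensional BEC with trap ratio $\omega_x/\omega_y=64$. Without dissipation, they found a "destabilization regime," in which the cloud expands and shrinks while its energy keeps increasing. Shukuno *et al.* [4] found a similar increase in three dimensions. Simulations cannot decide whether this increase eventually saturates.

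The closest analytical studies concern isotropic traps, which have a hidden symmetry [5]. Abdullaev *et al.* [6] predicted linear energy growth under modulation of $g$, using a Gaussian ansatz and averaging. They noted that the approximation is unlikely to hold at large amplitude. García-Ripoll *et al.* [7] found exact resonances for a modulated trap, where the linear equation is already unstable. Chabert [8], adapting the method of Faou and Raphaël [9], rigorously obtained energy growth of order $\log t$. That result uses an additional potential constructed together with the solution. To our knowledge, no solution with unbounded energy has been established for a periodic repulsive interaction in a static anisotropic trap.

In this study, we construct such solutions and determine their growth rate. The result covers the trap and the main drive of Ref. [3]. The mechanism is that a tightly focused cloud gains almost all its energy during the focus, when it does not feel the trap. The difficulty is that the anisotropy perturbs the $j$th focus by an amount of order $(\log j)/j$, which is not summable.

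We borrow the modulated ground state from Refs. [8, 9] and integration from infinity from Merle [10]. We control the perturbation with Krein's theory of strong stability [11] and a discrete version of superadiabatic projectors [12].

This paper is organized as follows. Section II gives the model and the theorem. Section III describes one period and constructs the focusing profile. Section IV controls the other modes and completes the proof. Section V concludes.

## II. Calculation

### A. Model and result

In dimensionless variables, Eq. (1) reads

$$i\partial_t\psi=H\psi+g(t)|\psi|^2\psi,\qquad H=-\tfrac12\Delta+\tfrac12(\omega_1^2x_1^2+\omega_2^2x_2^2). \tag{2}$$

Here $\omega_1,\omega_2$ are coprime positive integers, and $g$ is smooth, positive and $\pi$-periodic. The energy obeys

$$E(t)=\langle H\psi,\psi\rangle+g(t)U(\psi),\qquad E'=g'U,\qquad U(\psi)=\tfrac12\int|\psi|^4 . \tag{3}$$

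Let $h_j=\frac12(-\partial_j^2+x_j^2)$, $h=h_1+h_2$ and $\Sigma^k=D(h^{k/2})$. The $L^2$ norm is $\|\cdot\|$. We use three standard facts.

* On bounded time intervals, solutions of $iw_t=Hw+f$ obey the Strichartz estimate $\|w\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\le C(\|w(0)\|+\|f\|_{L^{4/3}_{t,x}})$ [13]. With Eq. (3), this gives global well-posedness in $\Sigma^1$.
* For $k\ge2$, $\|uv\|_{\Sigma^k}\le C_k(\|u\|_{\Sigma^k}\|v\|_{\Sigma^2}+\|u\|_{\Sigma^2}\|v\|_{\Sigma^k})$.
* For $\kappa\ge0$, the functional $\langle hf,f\rangle+\kappa U(f)$ has a unique positive minimizer $Q=Q_\kappa$ with $\|Q\|=1$ [14]. It is a radial Schwartz function and solves $hQ+\kappa Q^3=\mu Q$.

We call the minimum $\varepsilon(\kappa)$. Then $\varepsilon'(\kappa)=U(Q)>0$, and the virial identity gives $\|xQ\|^2=\varepsilon(\kappa)$.

**Theorem.** *There is a countable set $\mathcal C\subset(0,\infty)$, independent of the trap and of $g$, with the following property. Suppose that $g'(\tau_*)>0$ and $\kappa_*=g(\tau_*)\notin\mathcal C$. Then Eq. (2) has a solution $\psi\in C(\mathbb R;\Sigma^1)$ with $\|\psi\|=1$ such that*

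$$E(t)=ct+O(t^{1/4})\quad(t\to+\infty),\qquad c=g'(\tau_*)\,\varepsilon'(\kappa_*). \tag{4}$$

*Moreover, there are times $t_j=\tau_*+j\pi+O(j^{-3/4})$ and phases $\vartheta_j$ such that*

$$\big\|\psi(t_j)-e^{i\vartheta_j}\ell_j^{-1}Q_{\kappa_*}(\cdot/\ell_j)\big\|=O(j^{-3/4}),\qquad \ell_j^2=\frac{\varepsilon(\kappa_*)}{2\pi cj}. \tag{5}$$

Only countably many times satisfy both $g'>0$ and $g\in\mathcal C$. Hence the theorem applies to **every** nonconstant $g$. It realizes all but countably many rates in the interval

$$0<c\le\max_t\frac{d}{dt}\,\varepsilon(g(t)).$$

The transformation $\psi(t)\mapsto\overline{\psi(\tau_*-t)}$ replaces $g(t)$ by $g(\tau_*-t)$. In the proof we may therefore assume

$$g(0)=\kappa_*,\qquad g'(0)<0,\qquad c=|g'(0)|\varepsilon'(\kappa_*),$$

and construct a solution that grows as $t\to-\infty$.

### B. Scaling variables

All functions below are even in $x_1$ and in $x_2$. On such functions, $e^{-i\pi H}$ is a constant phase and $e^{i\pi h}=-1$. Consequently, $v=e^{itH}\psi$ obeys a $\pi$-periodic equation. We denote its period map over $J=[-\pi/2,\pi/2]$ by $\Phi$. This map commutes with constant phases.

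A focus is described by $p=(\eta,\tau,N)$, which gives its squared width, its time and its mass. Set

$$R(p)=e^{i\tau H}D_\eta,\qquad D_\eta f=\eta^{-1/2}f(\eta^{-1/2}x),$$

$$p\oplus(a,b,n)=(\eta e^a,\ \tau+\eta b,\ N+n).$$

With $\Lambda=1+x\cdot\nabla$ and $H_\eta=-\frac12\Delta+\frac12\eta^2\sum_j\omega_j^2x_j^2$, we have

$$R(p\oplus(a,b,n))=R(p)e^{ibH_\eta}D_{e^a},\qquad \eta\partial_\eta R=-\tfrac12R\Lambda,\qquad \eta\partial_\tau R=iRH_\eta. \tag{6}$$

For $\sigma=t-\tau$, define

$$\zeta_j=\eta\cos\omega_j\sigma+i\omega_j^{-1}\sin\omega_j\sigma=\eta^{1/2}\lambda_je^{i\theta_j},$$

where $\lambda_j>0$ and $\theta_j$ is continuous and vanishes at $\sigma=0$. Then $\theta_j'=\lambda_j^{-2}$. The scaling transformation for the linear oscillator [13, 15] is

$$e^{-itH}Rf=m^{1/2}e^{i\sum_j\lambda_j'x_j^2/2\lambda_j}\,(e^{-i\theta\cdot h}f)\Big(\frac{x_1}{\lambda_1},\frac{x_2}{\lambda_2}\Big), \tag{7}$$

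where $\theta\cdot h=\theta_1h_1+\theta_2h_2$ and

$$m=\frac1{\lambda_1\lambda_2}=\frac{\eta}{|\zeta_1\zeta_2|}=(\theta_1'\theta_2')^{1/2}.$$

Writing $v=Ru$ turns Eq. (2) into

$$iu'=g(t)\,m\,\mathcal N_\theta(u),\qquad \mathcal N_\theta(u)=e^{i\theta\cdot h}\big(|e^{-i\theta\cdot h}u|^2e^{-i\theta\cdot h}u\big). \tag{8}$$

The period map of Eq. (8) is $G=R^{-1}\Phi R$.

We take $\eta$, $|\tau|$ and $|N-1|$ small, shrinking this domain finitely many times. Let $\mathcal D^a$ denote any product of $|a|$ of the operators $\eta\partial_\eta,\eta\partial_\tau,\partial_N$. We write $f\in S^r$ if $\mathcal D^af=O(\eta^r)$ for all $a$. For functions of $x$ this is required in every $\Sigma^k$, and for operators it is required in the operator norm on $L^2$. We fix $\rho=3/4$. The chain rule gives

$$f\in S^r,\quad y\in S^\rho\quad\Longrightarrow\quad f(p\oplus y)-f(p)\in S^{r+\rho}. \tag{9}$$

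## III. Excitation and dynamics of the focusing profile

In this section, we obtain three results. First, one period of Eq. (2) is close to half an oscillation in an isotropic trap. Second, the isotropic ground state is nonresonant outside a countable set of couplings. Third, a corrected profile reproduces itself after each period up to an error $O(\eta^3)$.

### A. Dynamics over one period

Removing the trap and freezing $g$ in Eq. (8) gives the reference equation

$$iu'=g(\tau)\,m_0\,\mathcal N_{(s,s)}(u),\qquad t\in\mathbb R, \tag{10}$$

where $\zeta_0=\eta+i\sigma$, $s=\arg\zeta_0$ and $m_0=s'=\eta/|\zeta_0|^2$. As a function of $s\in(-\pi/2,\pi/2)$, $e^{-ish}u$ solves the isotropic GP equation with constant coupling $g(\tau)$. Thus, with $\kappa=Ng(\tau)$, Eq. (10) has the solution

$$u_0=\sqrt N\,e^{ish}e^{-i\mu(s+\pi/2)}Q_\kappa .$$

It runs from $\phi_0$ to $e^{-i\beta}\phi_0$, where

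$$\phi_0=\sqrt N\,\mathcal FQ_\kappa,\qquad \mathcal F=e^{-i\pi h/2},\qquad \beta=\pi(\mu-1).$$

The operator $\mathcal F$ is the Fourier transform up to a phase. The linearized end-to-end map along $u_0$ is $e^{-i\beta}M$, with

$$M=\mathcal Fe^{\pi\mathcal L}\mathcal F^{-1},\qquad \mathcal L(a+ib)=L_-b-iL_+a,$$

$$L_-=h-\mu+\kappa Q^2,\qquad L_+=L_-+2\kappa Q^2 .$$

Here $a,b$ are real, and all linearized maps are real-linear.

Since $Q>0$, the operator $L_-$ is nonnegative with kernel spanned by $Q$. Hence $L_+$ is positive definite on $Q^\perp$. The analytic implicit function theorem then shows that $(Q,\mu)$ is analytic in $\kappa$ with values in $\Sigma^k\times\mathbb R$. It extends analytically to an interval $(-\kappa_0,\infty)$, on which these two positivity properties persist.

**Lemma 1.** *Let $\phi\in\phi_0+S^\rho$. Let $u$ solve Eq. (8) with $u(-\pi/2)=\phi$, and put $\psi_p=e^{-itH}Ru$.*

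*(i) We have $u-u_0\in S^\rho$ uniformly in $t$, and $G(\phi)-e^{-i\beta}\phi_0\in S^\rho$. For $f\in S^r$ with $r\geq0$,*

$$DG(\phi)f-e^{-i\beta}Mf\in S^{r+\rho}.$$

*If $r\ge\rho$, the same holds with $G(\phi+f)-G(\phi)$ in place of $DG(\phi)f$.*

*(ii) The operator $D\Phi(R\phi)$ belongs to $S^0$.*

*(iii) The operator $M-e^{i\beta}$ is compact on every $\Sigma^k$. Moreover, $\|DG(\phi)-e^{-i\beta}M\|_{L^2\to L^2}\to0$ uniformly as $\eta\to0$.*

*(iv) We have $\|\psi_p\|_{L^4(J\times\mathbb R^2)}\le C$ and*

$$I(p):=\int_Jg'U(\psi_p)\,dt=\pi N^2g'(\tau)\varepsilon'(\kappa)+O(\eta^\rho). \tag{11}$$

*Proof.* We first compare the coefficients. For $j=0,1,2$, we have $|\zeta_j|\ge\eta/C$, and $|\mathcal D^a\zeta_j|\le C_a\eta$ when $|a|\ge1$. Thus all derivatives of $\log\zeta_j$ are bounded. In particular, the derivatives of $\theta_j$ and $s$ are bounded, $|\mathcal D^am|\le C_am$, and $|\mathcal D^am_0|\le C_am_0$.

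Fix a small $\sigma_0>0$. The function $\zeta_j-\zeta_0$ vanishes to third order at $(\eta,\sigma)=(0,0)$. Hence, for $|\sigma|\le\sigma_0$,

$$\mathcal D^a\log(\zeta_j/\zeta_0)=O(|\zeta_0|^2),\qquad \mathcal D^a\big(g(t)-g(\tau)\big)=O(|\zeta_0|).$$

On the rest of $J$, $\sin\omega_1\sigma$ and $\sin\omega_2\sigma$ have no common zero, because the frequencies are coprime. There we have $m\le C\eta(|\zeta_1|^{-1}+|\zeta_2|^{-1})$.

Extend $m$ by zero outside $J$. Put $d=m_0|\zeta_0|$ for $|\sigma|\le\sigma_0$ and $d=m+m_0$ elsewhere. Then

$$\int(m+m_0)\,dt\le C,\qquad \int d\,dt\le C\eta|\log\eta|\le C\eta^\rho. \tag{12}$$

(i) The right-hand sides of Eqs. (8) and (10) are cubic maps on $\Sigma^k$, $k\geq2$, of norms $O(m)$ and $O(m_0)$. A derivative in $\theta$ costs two units of $k$. As maps $\Sigma^{k+2|a|+2}\to\Sigma^k$, their $\mathcal D^a$ derivatives are therefore $O(m+m_0)$. The $\mathcal D^a$ derivative of their difference is $O(d)$.

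Gronwall's inequality and Eq. (12) give $u-u_0=O(\eta^\rho)$ in $\Sigma^2$. The product estimate then bounds $u$ in every $\Sigma^k$, and Gronwall's inequality gives the same closeness there.

Each $\mathcal D^a(u-u_0)$ solves the equation linearized along $u$, with a source. By induction on $|a|$, this source is $O(\eta^\rho)$ in $L^1_t\Sigma^k$ for every $k$. Hence $u-u_0\in S^\rho$. The same comparison for the two linearized equations gives the claim for $DG(\phi)f$. The terms nonlinear in $f$ lie in $S^{2r}\subset S^{r+\rho}$.

(ii) Equations (6) and (7) and part (i) give $\|\mathcal D^a\psi_p(t)\|_\infty^2\le C_am(t)$. The coefficients of

$$iw_t=Hw+g\,(2|\psi_p|^2w+\psi_p^2\bar w)$$

are thus bounded in $L^1_tL^\infty_x$, together with all their $\mathcal D^a$ derivatives. Duhamel's formula proves the claim.

(iii) Write the linearization of Eq. (8) as $iw'=A(t)w$, and let $\chi(x)=(1+x^2)^{-1/2}$. Since $e^{-i\theta\cdot h}u$ is bounded in the Schwartz space,

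$$\|A(t)f\|\le Cm\,\|\chi(x_j)e^{-i\theta_jh_j}f\|,\qquad j=1,2.$$

Let $e_n$ be the normalized Hermite functions. Suppose that $f$ contains only modes $e_n(x_1)$ with $n\ge L$. We use $m=(\theta_1'\theta_2')^{1/2}$, the Cauchy–Schwarz inequality, and Parseval's identity in $\theta_1$:

$$\int_J\|Af\|\,dt\le C\Big(\int d\theta_2\Big)^{1/2}\Big(\int\|\chi(x_1)e^{-i\theta_1h_1}f\|^2d\theta_1\Big)^{1/2}\le C\sup_{n\ge L}\|\chi e_n\|\,\|f\|.$$

The supremum tends to zero as $L\to\infty$, because $\|e_n\|_\infty\to0$. The same estimate holds for $x_2$, and also for Eq. (10).

Consider the finite-dimensional space of modes with both indices below $L$. By Duhamel's formula, $DG-1$ and $e^{-i\beta}M-1$ are uniformly small on its orthogonal complement when $L$ is large. On the space itself, part (i) applies. This proves the norm convergence and the compactness on $L^2$. Since $M$ is bounded on every $\Sigma^k$, interpolation gives compactness there too.

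(iv) Equation (7) gives $U(\psi_p)=m\,U(e^{-i\theta\cdot h}u)$. Apply the coefficient comparison with $g'$ in place of $g$, and use $\int m_0\,dt=\pi$. ∎

### B. Collective modes of the ground state

We identify $w$ with $(w,\bar w)\in L^2\oplus L^2$, so that real-linear maps extend to complex-linear ones. The linearized flows preserve the Krein form

$$[\xi,\xi]=\|\xi_1\|^2-\|\xi_2\|^2 .$$

Let $Q^\sharp=\frac12Q+\kappa\partial_\kappa Q$, so that $\langle Q,Q^\sharp\rangle=\frac12$. Define the four-dimensional real space

$$T=\operatorname{span}_{\mathbb R}\{iQ,\ \Lambda Q,\ i|x|^2Q,\ Q^\sharp\}.$$

Direct calculation, and differentiation of the equation for $Q$ with respect to $\kappa$ and to dilations, give

$$L_-Q=0,\quad L_+Q^\sharp=\kappa\mu'Q,\quad L_-(|x|^2Q)=-2\Lambda Q,\quad L_+\Lambda Q=-2(|x|^2-\mu)Q. \tag{13}$$

The last two identities describe the breathing mode of frequency 2 [5]. Thus $\mathcal FT$ is invariant under $M$, and $(M-1)^2=0$ on it, for every $\kappa>0$.

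**Lemma 2.** *For $\kappa>0$ outside a countable set $\mathcal C$, the spectrum of $M$ is a disjoint union of compact sets $\{1\}\cup\sigma_+\cup\overline{\sigma_+}$, with $e^{i\beta}\in\sigma_+$. The spectral subspace of $1$ is the complexification of $\mathcal FT$. On the spectral subspace of $\sigma_+$, we have $[\xi,\xi]\ge\|\xi\|^2/C$.*

*Proof.* We first show that the Bogoliubov frequencies are analytic. Let $B=L_-^{1/2}L_+L_-^{1/2}$, let $\Pi$ be the orthogonal projector onto $Q$, and put $K=L_-+\Pi>0$. Then $L_-^{1/2}=K^{1/2}-\Pi$, and

$$K^{1/2}-h^{1/2}=\frac1\pi\int_0^\infty z^{1/2}(h+z)^{-1}(K-h)(K+z)^{-1}dz$$

is bounded on each $\Sigma^k$ and analytic in $\kappa$. Hence $B$ is an analytic self-adjoint family with constant domain $\Sigma^4$ and compact resolvent.

Such a family has a complete system of eigenvalues and orthonormal eigenvectors that are analytic on the whole real interval [16, Theorem VII.3.9]. Apart from the eigenvalue $0$ on $Q$, we write the eigenvalues as $\Omega_j(\kappa)^2$, with $\Omega_j>0$, and the real eigenvectors as $f_j$.

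We next calculate $\Omega_j'(0)$; see Ref. [17] for such expansions. At $\kappa=0$,

$$L_\pm=h-1,\qquad Q^2=\pi^{-1}e^{-|x|^2},\qquad \mu'=1/2\pi.$$

The frequencies are $2k$ with $k\ge1$. The corresponding modes have radial quantum number $0\le n\le k$ and angular dependence $\cos l\varphi$, where $l=2k-2n$. First-order perturbation theory shows that the slopes are the eigenvalues of

$$\tfrac12\partial_\kappa(L_++L_-)=2Q^2-1/2\pi$$

compressed to this level. The compression is diagonal in $l$.

The Laguerre generating function shows that $\int_0^\infty z^le^{-2z}L_n^l(z)^2dz$ is the coefficient of $X^nY^n$ in $l!\,(2-X-Y)^{-l-1}$. The expectation of $e^{-|x|^2}$ in the normalized mode is therefore $\binom{2k}{n}2^{-2k-1}$. This gives

$$\Omega_{k,n}'(0)=\frac1\pi\Big[4^{-k}\binom{2k}{n}-\frac12\Big]. \tag{14}$$

This slope is strictly negative unless $k=n=1$.

By Eq. (13), $4$ is an eigenvalue of $B$ for every $\kappa$. There are only countably many analytic branches, so one of them satisfies $\Omega\equiv2$. It must be the branch $k=n=1$.

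Remove this breathing branch from the list and add $\Omega_\infty=1-\mu$. Every function in the new list is an even integer at $\kappa=0$ and has negative slope there. Every sum $\Omega_j+\Omega_k$ is consequently a nonconstant analytic function. Thus

$$\mathcal C=\{\kappa>0:\ \Omega_j+\Omega_k\in2\mathbb Z\ \text{ for some } j,k\text{ in this list}\}$$

is countable.

Finally, we diagonalize $M$. For all the Bogoliubov branches, including the breathing branch, put

$$a_j=L_-^{1/2}B^{-1/4}f_j,\qquad b_j=\Omega_j^{-1}L_+a_j.$$

Then $L_-b_j=\Omega_ja_j$ and $\langle a_j,b_k\rangle=\delta_{jk}$.

On $Q^\perp$ we have $L_-^2\le B\le CL_-^2$ as forms. Operator monotonicity of the square root shows that $L_-^{1/2}B^{-1/4}$ is an isomorphism of $Q^\perp$. Hence $\{Q^\sharp,a_j\}$ is a Riesz basis of real $L^2$. By Eq. (13), its dual basis is $\{2Q,b_j\}$.

The vectors $\xi_j=\frac12(a_j+b_j,\,a_j-b_j)$ satisfy

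$$e^{\pi\mathcal L}\xi_j=e^{-i\pi\Omega_j}\xi_j,\qquad [\xi_j,\xi_k]=\delta_{jk}.$$

Together with their conjugates, $iQ$ and $Q^\sharp$, they form a Riesz basis of $L^2\oplus L^2$.

The $\xi_j$ tend weakly to zero, and their first components have norm at least one. The compactness in Lemma 1(iii) therefore gives $e^{-i\pi\Omega_j}\to e^{i\beta}=e^{-i\pi\Omega_\infty}$. So the set $\sigma_+=\{e^{-i\pi\Omega_j}\}$, with $j$ running over the new list, is compact. For $\kappa\notin\mathcal C$, it contains neither $1$ nor the conjugate of any of its points. All the claims follow. ∎

### C. Correction of the profile

From now on, $\kappa=Ng(\tau)$ stays close to $\kappa_*\notin\mathcal C$.

**Lemma 3.** *There are $\phi\in\phi_0+S^\rho$, a real $\alpha\in\beta+S^\rho$, an $\mathbb R^3$-valued $y\in S^\rho$, and $\mathcal R\in S^3$ such that*

$$\Phi(\Psi(p))=e^{-i\alpha(p)}\Psi(F(p))+R(p)\mathcal R(p), \tag{15}$$

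*where $\Psi(p)=R(p)\phi(p)$ and $F(p)=p\oplus y(p)$.*

*Proof.* Let $P_M$ be the spectral projector of $M$ for the spectrum near $1$. By continuity from $\kappa_*$, it has rank four, so its range is $\mathcal FT$.

The operator $M-1+P_M$ is invertible on $L^2$. On each $\Sigma^k$, it is injective and is a compact perturbation of multiplication by $e^{i\beta}-1\ne0$. It is therefore invertible on $\Sigma^k$, and the inverse depends smoothly on $\kappa$.

For $y=(a,b,n)$, consider the defect

$$\mathcal Z=e^{i\alpha}G(\phi)-e^{ibH_\eta}D_{e^a}\phi(p\oplus y).$$

For $(\phi,\alpha,y)=(\phi_0,\beta,0)$, it lies in $S^\rho$ by Lemma 1(i).

Suppose that $\mathcal Z\in S^r$ with $r\ge\rho$, and add increments $\dot\phi,\dot\alpha,\dot a,\dot b,\dot n\in S^r$. Note that $\eta\partial_\eta\phi$ and $\eta\partial_\tau\phi$ lie in $S^\rho$. By Lemma 1(i) and Eqs. (6) and (9), the defect changes by

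$$(M-1)\dot\phi+i\dot\alpha\,\phi_0+\tfrac12\dot a\,\Lambda\phi_0+\tfrac i2\dot b\,\Delta\phi_0-\dot n\,\partial_N\phi_0\pmod{S^{r+\rho}}.$$

The last four vectors form a basis of $\mathcal FT$, because $\mathcal F^{-1}\Delta\mathcal F=-|x|^2$ and $\mathcal F^{-1}\Lambda\mathcal F=-\Lambda$. Choose their coefficients to cancel $P_M\mathcal Z$. Choose

$$\dot\phi=-(M-1+P_M)^{-1}(1-P_M)\mathcal Z$$

to cancel the rest. The new defect lies in $S^{r+\rho}$. Three iterations give $\mathcal Z\in S^{4\rho}=S^3$, and Eq. (6) gives Eq. (15). ∎

## IV. Excitation of destabilization regime

In this section, we pass from the approximate profile to an exact solution. We first construct a quadratic form that measures the deviation from the profile and changes only by a summable amount. We then follow solutions from arbitrarily high energy down to a fixed energy.

### A. Suppression of the other collective modes

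Put $\mathcal M(p)=e^{i\alpha(p)}D\Phi(\Psi(p))$. This operator preserves the Krein form and belongs to $S^0$. By Lemma 1(iii), $R^{-1}\mathcal MR$ is as close as we wish to $M(\kappa_*)$ on a sufficiently small domain.

Choose fixed contours that separate the three parts of the spectrum in Lemma 2. They define spectral projectors of $\mathcal M(p)$: $P_0(p)$ for the part near $1$, and $P(p)$ for the part near $\sigma_+$. Both belong to $S^0$, and $P_0$ preserves the real vectors $(w,\bar w)$.

For $M(\kappa_*)$, the form $[Pw,Pw]+\|P_0w\|^2$ is coercive on real vectors. Indeed, $w$ is the sum of $P_0w$, $Pw$ and the conjugate of $Pw$. Coercivity persists under small perturbations of the projectors, so

$$[P(p)w,P(p)w]\asymp\|w\|^2\qquad\text{if }P_0(p)w=0. \tag{16}$$

We call $i\Psi,\ \eta\partial_\eta\Psi,\ \eta\partial_\tau\Psi,\ \partial_N\Psi$ the tangent vectors. By Eq. (6), they are within $O(\eta^\rho)$ of a uniformly independent basis of $R\mathcal FT$. For each tangent vector $X$, Lemma 1(i) gives $(\mathcal M-1)^2X=O(\eta^\rho)$. The spectral separation then gives

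$$(1-P_0)X=O(\eta^\rho),\qquad PX=O(\eta^\rho). \tag{17}$$

The projector $P$ changes by $O(\eta^\rho)$ in each period, which is not summable. The following correction squares this error.

**Lemma 4.** *There is $\widetilde P\in P+S^\rho$ such that*

$$\widetilde P(F(p))\,\mathcal M(p)-\mathcal M(p)\,\widetilde P(p)=O(\eta^{3/2}). \tag{18}$$

*Proof.* Let $W=P\circ F-P$, which lies in $S^\rho$ by Eq. (9). Put $Y=(PW-WP)\mathcal M$ and

$$Z=\frac1{2\pi i}\oint(\mathcal M-z)^{-1}Y(\mathcal M-z)^{-1}dz\in S^\rho,$$

where the contour is the one defining $P$. Then

$$\mathcal MZ-Z\mathcal M=PY-YP=(PW+WP-2PWP)\mathcal M.$$

The identity $(P+W)^2=P+W$ gives $PW+WP=W-W^2$ and $PWP=-PW^2P$. Therefore $\mathcal MZ-Z\mathcal M=W\mathcal M+O(\eta^{2\rho})$. Equation (9) also gives $Z\circ F-Z=O(\eta^{2\rho})$. Thus $\widetilde P=P+Z$ satisfies Eq. (18). ∎

When $P_0(p)w=0$, define

$$|w|_p=[\widetilde P(p)w,\widetilde P(p)w]^{1/2}.$$

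By Eq. (16), $|w|_p\asymp\|w\|$.

Let $\mathcal E(p)$ be the energy of $\psi_p$ at $t=-\pi/2$. Equation (7) gives

$$\mathcal E=\eta^{-1}\langle H_\eta\phi,\phi\rangle+g\,m\,U(e^{-i\theta\cdot h}\phi),$$

and $m\le C$ at this time. Using $\|\nabla\mathcal FQ\|^2=\|xQ\|^2=\varepsilon(\kappa)$, we obtain

$$\eta\mathcal E\in S^0,\qquad \eta\mathcal E=\tfrac12N\varepsilon(\kappa)+O(\eta^\rho). \tag{19}$$

**Lemma 5.** *Let $v=e^{i\vartheta}(\Psi(p)+w)\in\Sigma^1$, where $P_0(p)w=0$ and $\|w\|\le\eta^{3/2}$. Then*

$$\Phi(v)=e^{i\vartheta'}(\Psi(p')+w'),\qquad P_0(p')w'=0,\qquad p'=F(p)\oplus O(\eta^{9/4}),$$

*and*

$$|w'|_{p'}\le(1+C\eta^{3/2})|w|_p+C\eta^3. \tag{20}$$

*The true energy changes by $I(p)+O(\eta^{3/2})$ over the period, and*

$$\mathcal E(p')-\mathcal E(p)=I(p)+O(\eta^{5/4}). \tag{21}$$

*Proof.* We may take $\vartheta=0$. By Lemma 1(iv), $J$ splits into a bounded number of intervals on which $\|\psi_p\|_{L^4_{t,x}}$ is small. Applying the Strichartz estimate on each interval gives

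$$\|\psi-\psi_p\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\le C\|w\|. \tag{22}$$

Applying it again to $\psi-\psi_p$ minus the linearized solution gives

$$\Phi(\Psi+w)=\Phi(\Psi)+D\Phi(\Psi)w+O(\|w\|^2).$$

With $q=F(p)$, Eq. (15) now yields

$$e^{i\alpha}\Phi(v)=\Psi(q)+w^+,\qquad w^+=\mathcal M(p)w+O(\|w\|^2+\eta^3).$$

Since $P_0(p)\mathcal M(p)w=0$ and $P_0(q)-P_0(p)=O(\eta^\rho)$, we have

$$\|P_0(q)w^+\|\le C\delta,\qquad \delta:=\eta^\rho\|w\|+\eta^3\le2\eta^{9/4}.$$

To restore the constraint, seek $p'=q\oplus z$ and a phase $\nu$, and put

$$w'=e^{i\nu}(\Psi(q)+w^+)-\Psi(p').$$

For small $z$, the condition $P_0(p')w'=0$ is equivalent to the four real equations $P_0(q)P_0(p')w'=0$. By Eq. (17), their Jacobian in $(z,\nu)$ is uniformly invertible. Their second derivatives are uniformly bounded. The inverse function theorem gives a solution with $|z|+|\nu|\le C\delta$.

Thus $w'-w^+$ is a combination of tangent vectors with coefficients $O(\delta)$, plus $O(\delta^2+\delta\|w^+\|)$. Equations (17) and (18) give

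$$
\begin{aligned}
\widetilde P(p')w'&=\widetilde P(q)w^++O(\delta\eta^\rho+\delta^2+\delta\|w^+\|)\\
&=\mathcal M(p)\widetilde P(p)w+O(\eta^{3/2}\|w\|+\eta^3).
\end{aligned}
$$

Since $\mathcal M$ preserves the Krein form and $|w|_p\asymp\|w\|$, Eq. (20) follows.

The change of the true energy follows from Eqs. (3) and (22). For Eq. (21), the energy of $\psi_p$ changes by exactly $I(p)$. The remainder in Eq. (15) contributes $O(\eta^{-1}\eta^3)$ to its final energy. By Eq. (19), the shift from $q$ to $p'$ contributes $O(\delta/\eta)=O(\eta^{5/4})$. ∎

### B. Growth of the energy

*Proof of the theorem.* Fix a small neighborhood of $(\tau,N)=(0,1)$. By Eqs. (11) and (21), we can choose it so that, for small $\eta$, each step of Lemma 5 lowers $\mathcal E$ by an amount between $\pi c/2$ and $2\pi c$.

Let $\eta_*$ be small and take $\eta_0\ll\eta_*$. Since $\|\Psi\|^2=N+O(\eta^\rho)$, there is $N_0=1+O(\eta_0^\rho)$ with $\|\Psi(\eta_0,0,N_0)\|=1$. Start from this state, with $w_0=0$, and iterate Lemma 5.

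Suppose that up to step $n$ the parameters stay in the neighborhood, with $\eta_k\le\eta_*$ and $\|w_k\|\le\eta_k^{3/2}$. The steady decrease of $\mathcal E$ and the relation $\eta_k\mathcal E(p_k)\asymp1$ imply

$$\sum_{k\le n}\eta_k^r\le C_r\eta_n^{r-1}\qquad(r>1). \tag{23}$$

We apply Eq. (23) to Eq. (20) and to the bound $|\tau_{k+1}-\tau_k|\le C\eta_k^{1+\rho}$. We use conservation of mass for $N$. This gives

$$\|w_{n+1}\|\le C\eta_n^2,\qquad |\tau_{n+1}|+|N_{n+1}-1|\le C\eta_n^\rho, \tag{24}$$

with $C$ independent of $\eta_0$ and $\eta_*$. Also, $\eta_{n+1}/\eta_n=1+O(\eta_n^\rho)$.

Fix $\eta_*$ so small that Eq. (24) reproduces the assumptions on $w$, $\tau$ and $N$. The iteration then continues until $\eta$ exceeds $\eta_*$, which must happen because $\mathcal E$ decreases steadily. Let $n_*$ be the last step before that. Then $\eta_{n_*}\ge\eta_*/2$, and $n_*\to\infty$ as $\eta_0\to0$.

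For $n=n_*-j$, we have $\eta_n\asymp(1+j)^{-1}$, uniformly in $\eta_0$. Equations (11), (21) and (24) give

$$\mathcal E(p_{n+1})-\mathcal E(p_n)=-\pi c+O\big((1+j)^{-3/4}\big).$$

The true energy and $\mathcal E(p_n)$ agree at $n=0$. Their increments differ by $O(\eta_n^{5/4})$, which is summable by Eq. (23). Within one period, the true energy changes by $O(1)$.

Translate time by a multiple of $\pi$ so that step $n_*$ starts at $t=-\pi/2$. We have obtained exact solutions of unit mass with

$$\big|E(t)-c|t|\big|\le C|t|^{1/4},\qquad -n_*\pi-\tfrac\pi2\le t\le-\tfrac\pi2, \tag{25}$$

where $C$ is independent of $\eta_0$.

We also record their shape at the focus. At time $\tau_n-j\pi$, Lemma 1(i) and Eqs. (22) and (24) show that the solution is within $O(j^{-3/4})$ in $L^2$ of a phase times $D_{\eta_n}Q_{\kappa_*}$. Equation (19) gives

$$\eta_n=\ell_j^2\big(1+O(j^{-3/4})\big),$$

and Eq. (24) gives $\tau_n=O(j^{-3/4})$.

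Now let $\eta_0\to0$. By Eq. (25), the data at $t=-\pi/2$ are bounded in $\Sigma^1$, which embeds compactly in $L^2$. A subsequence converges in $L^2$ to a datum in $\Sigma^1$ of unit mass. Let $\psi$ be its global solution.

On each compact time interval, the approximating solutions are uniformly bounded in $\Sigma^1$. The Strichartz estimate gives convergence to $\psi$ in $C_tL^2_x$, and interpolation gives convergence in $C_tL^4_x$. The energy differences

$$E(t)-E(-\pi/2)=\int_{-\pi/2}^tg'U\,dt'$$

therefore converge. Hence $\psi$ satisfies $E(t)=c|t|+O(|t|^{1/4})$ as $t\to-\infty$.

Along a diagonal subsequence, the focusing times and phases converge for each $j$, so the estimates at the focus also pass to the limit. Reversing time gives Eqs. (4) and (5). ∎

### C. Dynamics of the destabilization regime

We now apply the theorem to the system of Ref. [3]. In units of $\omega_y$, its trap has $(\omega_1,\omega_2)=(64,1)$. Its interaction is

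$$g(t)\propto\frac{192.3\ \mathrm G}{736.8\ \mathrm G-B(t)}-1,\qquad B(t)=577.4\ \mathrm G+\Delta B\sin\omega t .$$

This is positive and nonconstant for $0<\Delta B<32.9$ G. For $\omega=2\omega_x/n$, it is $\pi$-periodic when $64/n$ is an integer.

The theorem thus covers the main case, $n=1$ and $\Delta B=5$ G. It also covers the drives $n=4/3,\,2,\,4,\,8$ examined there. It applies even for $\Delta B\le1$ G, where the simulated condensate barely responded. There is no contradiction, because our initial states are strongly excited.

The rate in Eq. (4) has a simple meaning. During each focus, the cloud behaves as the isotropic ground state for a rescaled time $\pi$. It therefore absorbs the energy $\pi g'(\tau_*)U(Q)$.

For weak interaction, linear growth is the fastest possible. If $\max g$ is below a constant depending on the trap, the Strichartz estimate and a continuity argument bound $\int U\,dt$ over each period for every solution of unit mass. Equation (3) then gives $E(t)\le E(0)+C(1+t)$. We have not proved this upper bound for strong interaction.

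Table I compares the results.

**Table I.** Energy growth in a driven two-dimensional BEC with a static harmonic trap.

| Study | Setting | Method | Energy |
|---|---|---|---|
| Ref. [6] | Isotropic, periodic $g$ | Gaussian ansatz and simulation | Linear growth predicted |
| Ref. [3] | Ratio 64, periodic $g$ | Simulation | Increase over a finite time |
| Ref. [8] | Isotropic, added designed potential | Proof | Order $\log t$ |
| This work | Any rational ratio, prescribed periodic $g$ | Proof | $ct+O(t^{1/4})$, with $c$ explicit |

## V. Conclusion

We proved that a periodically modulated interaction can destabilize an anisotropic pancake-shaped BEC without limit. For every rational trap ratio and every nonconstant positive $\pi$-periodic interaction, the full GP equation has solutions whose energy grows linearly for all time. We determined their rate and their focusing profile. Thus neither the anisotropy nor the coupling to the other collective modes forces the energy to saturate.

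The theorem concerns specially prepared, coherent solutions. It does not show that a condensate starting in the ground state reaches one of them, and it does not explain the turbulent spectrum of Ref. [3]. In an experiment, the two-dimensional mean-field description also fails once the focus becomes too narrow. Irrational trap ratios and the dissipative case remain subjects for future work.
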